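\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}[1][Proof]
      {\medskip\noindent{\bf #1.}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lowE}{\underline{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\capa}{\mathrm{cap}}

\title{Counting perfect matchings, vertex weights,\\ and small deviations of Poisson sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuckler and Kahn proved that a graph on $n$ vertices with minimum degree $pn$, $p>1/2$, has at least as many perfect matchings as a random graph of density $p$, up to a factor $e^{o(n)}$. For $k$-uniform hypergraphs of given minimum $d$-degree the same is known when $d\ge k/2$, but it can fail for smaller $d$. Gvozdi\'c asked for the density $c_d(k)$ above which it holds. We determine this counting threshold asymptotically for large $k$ and all $d$. If $d/k\to\alpha>0$, then $c_d(k)$ tends to an explicit function of $\alpha$, and if $d/k\to0$, then $1-c_d(k)\sim 2d/k$. In particular, for large $k$ the Cuckler--Kahn bound holds all the way down to the Dirac threshold when $d/k$ is above $0.3833\ldots$, and this constant is best possible. The proof uses duality to turn the problem into one about sums of independent nonnegative random variables, for which we establish a sharp small deviation inequality.
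\end{abstract}

\section{Introduction}

Suppose that the degrees of a graph are large enough to force a perfect matching. How many perfect matchings must it then contain? A natural benchmark is the random graph of density $p$, in which each perfect matching of $K_n$ survives with probability $p^{n/2}$. Cuckler and Kahn \cite{CK} showed that for $p>1/2$ no graph with minimum degree $pn$ does substantially worse.

The same question can be asked for a $k$-uniform hypergraph, or $k$-graph, $G$ on $n$ vertices, where $k\mid n$. Let $\Phi(G)$ be the number of its perfect matchings. For $1\le d<k$ let $\delta_d(G)$ be the minimum number of edges containing a given set of $d$ vertices. The Dirac threshold $m_d(k)$ is the infimum of all $p$ for which $\delta_d(G)\ge p\binom{n-d}{k-d}$ forces a perfect matching when $n$ is large. It is now known that
\begin{equation}\label{dirac}
m_d(k)=\max\Big\{\frac12,\ 1-\Big(1-\frac1k\Big)^{k-d}\Big\}.
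\end{equation}
This follows from the reduction in \cite{AFHRRS} and the recent proofs \cite{Fu,NW} of Feige's conjecture \cite{Feige}, which build on \cite{VT}; see also \cite{FJ,MS}.

Call $p>m_d(k)$ \emph{good} if every $k$-graph with $\delta_d(G)\ge p\binom{n-d}{k-d}$ satisfies
\begin{equation}\label{good}
\Phi(G)\ \ge\ (p-o(1))^{n/k}\,\Phi(K_n^{(k)}),
\end{equation}
where $d,k,p$ are fixed and $n\to\infty$. Random $k$-graphs show that one cannot ask for more. The problem of extending the theorem of Cuckler and Kahn to hypergraphs was raised by Glock, Gould, Joos, K\"uhn and Osthus \cite{GGJKO}. Ferber, Hardiman and Mond \cite{FHM} settled the case $d=k-1$. Kwan, Safavi and Wang \cite{KSW} expressed $\Phi(G)$ through the entropy of fractional matchings, and deduced that every $p>m_d(k)$ is good when $d\ge k/2$. On the other hand, an example of Sauermann (see \cite{KSW}) shows that this is false for $(d,k)=(1,3)$. Gvozdi\'c \cite{Gv} then introduced counting thresholds, showed among other things that density $1-1/k$ always suffices, and asked to determine them. We use the asymptotic form of this notion. The \emph{counting threshold} $c_d(k)$ is the least $p_0\ge m_d(k)$ such that every $p\in(p_0,1)$ is good.

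There is a simple reason why \eqref{good} can fail. Fix a set $U$ of $\lambda n/k$ vertices and take all $k$-sets that meet $U$. If $k$ is large and $d=\alpha k$, the minimum $d$-degree has density about $1-e^{-\lambda(1-\alpha)}$. When $\lambda$ is close to $1$, a perfect matching has to use the vertices of $U$ very sparingly. As we will see, the fraction of perfect matchings that survive is at most about $Z(\lambda)^{n/k}$, where
\[
Z(\lambda)=\inf_{t>0}\ t^{-\lambda}e^{-\lambda}\big(e^{\lambda t}-1\big).
\]
We have $Z(\lambda)=0$ for $\lambda<1$ and $Z(1)=1/e$. For $\lambda>1$ the infimum is attained at the root $z\in(0,1)$ of $z=1-e^{-\lambda z}$, which increases with $\lambda$, and
\begin{equation}\label{Z}
Z(\lambda)=z\,e^{\lambda(z-1-\ln z)},\qquad (\ln Z)'(\lambda)=\ln(1/z)>0 .
\end{equation}
For $0<\alpha<1$ put
\[
\theta(\alpha)=\min\Big\{p\in[1/2,1):\ Z\Big(\frac{-\ln(1-p)}{1-\alpha}\Big)\ge p\Big\}.
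\]
The set is nonempty, since it contains $p$ as soon as the corresponding $z$ is at least $1-\alpha$. Let $\lambda^*=1.1240\ldots$ be the solution of $Z(\lambda)=1/2$, and let
\[
\alpha^*=1-\frac{\ln2}{\lambda^*}=0.3833\ldots .
\]
Then $\theta(\alpha)=1/2$ exactly when $\alpha\ge\alpha^*$. For $\alpha\le\alpha^*$ the inequality defining $\theta(\alpha)$ is an equality at $p=\theta(\alpha)$. For example, $\theta(0.284)\approx0.599$, $\theta(0.188)\approx0.711$ and $\theta(0.095)\approx0.838$.

Our main result says that for large $k$ this construction determines the counting threshold.

\begin{thm}\label{main}
{\rm(i)} If $k\to\infty$ and $d/k\to\alpha\in(0,1)$, then $c_d(k)\to\theta(\alpha)$.

{\rm(ii)} For every $\varepsilon>0$, all sufficiently large $k$ and all $d\ge(\alpha^*+\varepsilon)k$, we have $c_d(k)=m_d(k)=1/2$.
\end{thm}

The remaining range, which includes the minimum vertex degree, is covered by the following statement.

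\begin{thm}\label{small}
For all $d<k$ we have $c_d(k)\ge1-2d/k$. For every $\varepsilon>0$ there is $\alpha_0>0$ such that $c_d(k)\le1-(2-\varepsilon)d/k$ whenever $d/k\le\alpha_0$.
\end{thm}

Note that $\theta(\alpha)>\max\{1/2,1-e^{\alpha-1}\}$ for $\alpha<\alpha^*$. Thus for large $k$ the bound \eqref{good} holds at every density above the Dirac threshold if $d\ge(\alpha^*+\varepsilon)k$, and it fails at some such density if $d\le(\alpha^*-\varepsilon)k$.

Our approach comes from the work of Alon, Huang and Sudakov \cite{AHS} on nonnegative $k$-sums. They bounded the size of a hypergraph by passing from fractional matchings to the dual vertex weights, sampling vertices independently, and applying Feige's small deviation inequality to the sum of the sampled weights. We dualize the entropy of a fractional matching instead of its size. The weights then appear in an exponent, and we need a sharp bound on the Laplace transform of a sum of independent nonnegative variables, restricted to an event of given probability.

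The paper is arranged as follows. Section \ref{weights} sets up the duality and gives a short proof of Theorem \ref{small}. The probabilistic inequality is proved in Section \ref{poisson}, and Theorem \ref{main} is deduced from it in Section \ref{large}. We close with a few remarks and questions.

\section{Perfect matchings and vertex weights}\label{weights}

Let $G$ be a $k$-graph on a set $V$ of $n$ vertices with $\delta_d(G)\ge p\binom{n-d}{k-d}$, where $p\ge1/2$. Throughout the paper $\eta=1-p$. Choose $x_1,\ldots,x_k\in V$ uniformly and independently. Let $\cE$ be the event that they form an edge, and let $\cE^+$ be the event that they either form an edge or are not distinct. Both events are symmetric in the $x_i$, and
\begin{equation}\label{degree}
\PP(\cE^+\mid x_1,\ldots,x_d)\ge p .
\end{equation}
For a function $g$ on $V$ we write $\E g$ for its average. For $g>0$ define
\[
F(g)=e^{-k\E\ln g}\ \E\Big[\one_{\cE}\prod_{i=1}^kg(x_i)\Big],\qquad \capa(G)=\inf_{g>0}F(g).
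\]
This is a version of the capacity of Gurvits \cite{Gurvits}. The function $\ln F$ is convex in $\ln g$, and it does not change when $g$ is multiplied by a constant.

Let $h(G)$ be the maximum of $\sum_e w_e\ln(1/w_e)$ over all fractional perfect matchings $w$ of $G$. The theorem of Kwan, Safavi and Wang \cite{KSW} states that for fixed $d,k$ and $p>m_d(k)$,
\[
\ln\Phi(G)=h(G)-(1-1/k)n+o(n).
\]

\begin{lemma}\label{dual}
If $p>m_d(k)$, then $\big(\Phi(G)/\Phi(K_n^{(k)})\big)^{k/n}=(1+o(1))\,\capa(G)$.
\end{lemma}

\begin{pf}
Keep the constraint $\sum_ew_e=n/k$, and introduce a Lagrange multiplier $\ln g(v)$ for the constraint $\sum_{e\ni v}w_e=1$. By convex duality,
\[
h(G)=\inf_{g>0}\Big[\frac nk\ln\Big(\frac kn\sum_{e}\prod_{v\in e}g(v)\Big)-\sum_v\ln g(v)\Big]
=\frac nk\ln\Big(\frac{n^{k-1}}{(k-1)!}\,\capa(G)\Big).
\]
Stirling's formula gives $\ln\Phi(K_n^{(k)})=\frac nk\ln\frac{n^{k-1}}{(k-1)!}-(1-1/k)n+o(n)$, and the lemma follows.
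\end{pf}

Call $g>0$ a \emph{density} if $\E g=1$. We write $\PP_g,\E_g$ when the $x_i$ are chosen independently with density $g$, and we put
\[
K=K(g)=-k\,\E\ln g=k\,\E(g-1-\ln g).
\]
Then $F(g)=e^K\PP_g(\cE)$. Let $F^+(g)=e^K\PP_g(\cE^+)$. The next lemma allows us to work with $F^+$ and with bounded $K$.

\begin{lemma}\label{local}
Fix $k$ and $K_0,\xi>0$. Suppose that every density satisfies $F^+(g)\ge p$ if $K\le K_0$, and $F^+(g)\ge1+\xi$ if $K=K_0$. Then $\capa(G)\ge p-O(1/n)$.
\end{lemma}

\begin{pf}
Let $M=4e^{3K_0+3}$, and let $g$ minimize $F$ over the compact set of densities with $K\le K_0$ and $g\le M$. On this set $F^+-F\le e^{K_0}k^2M/n$. Hence $F(g)\ge p-O(1/n)$. Since $F(g)\le F(1)\le1$, we also have $K(g)<K_0$ for large $n$.

Fix a vertex $v$, and let $\cA$ be the event that $v,x_2,\ldots,x_k$ form an edge, so that $\PP(\cA)\ge1/3$. The variable $Y=\prod_{i\ge2}g(x_i)$ satisfies $\E\ln Y\ge-K_0$ and $\E(\ln Y)_+\le\E Y=1$. Therefore $\E[\ln Y\mid\cA]\ge-3(K_0+1)$, and Jensen's inequality gives $\PP_g(\cA)\ge e^{-3K_0-3}/3$. If $g(v)=M$, it follows that
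\[
\frac{\partial\ln F}{\partial\ln g(v)}=\frac kn\Big(\frac{g(v)\PP_g(\cA)}{\PP_g(\cE)}-1\Big)>0 .
\]
Slightly decreasing $g$ at all such vertices and normalizing again would decrease $F$ without leaving our set. So $g<M$ everywhere, and $g$ is a local minimum of $F$. By convexity it is a global one.
\end{pf}

We also need to compare a product of weights with its linear part. For $u:V\to[-1,\infty)$ with $\E u=0$ and for $0<\delta\le1/2$, put
\[
u'=u\one_{|u|\le\delta}-\E(u\one_{|u|\le\delta}),\qquad u''=u-u',\qquad A=k\,\E(u')^2,\qquad B=k\,\E|u''| .
\]
Then $A\le k\,\E(u^2\one_{|u|\le\delta})$ and $B\le2k\,\E(|u|\one_{|u|>\delta})$.

\begin{lemma}\label{linear}
For every $j\le k$ and every event $\cA$,
\[
\Big|\E\Big[\one_\cA\Big(\prod_{i\le j}(1+u(x_i))-1-\sum_{i\le j}u(x_i)\Big)\Big]\Big|
\le\sqrt{\PP(\cA)}\,Ae^{A/2}+B\sqrt{e^A-1}+e^B-1-B .
\]
\end{lemma}

\begin{pf}
Expand $\prod((1+u'(x_i))+u''(x_i))$ according to the number of factors $u''$. Note that $1+u'$ is nonnegative and has mean $1$. The term with no such factor, minus $1+\sum u'(x_i)$, has second moment at most $e^A-1-A\le A^2e^A$ by orthogonality. We apply the Cauchy--Schwarz inequality to it. The terms with one such factor, minus $\sum u''(x_i)$, equal $\sum_iu''(x_i)\big(\prod_{l\ne i}(1+u'(x_l))-1\big)$, whose $L^1$ norm is at most $B\sqrt{e^A-1}$. The remaining terms have $L^1$ norm at most $e^B-1-B$.
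\end{pf}

\begin{pf}[Proof of Theorem \ref{small}]
Write $\alpha=d/k$. For the lower bound, suppose that $p>m_d(k)$ and $\eta\ge2\alpha$. Take a set $U$ of $un$ vertices, where $u>0$ is small. Let $G$ contain all $k$-sets that meet $U$, and omit every other $k$-set independently with probability $\eta(1-u)^{d-k}-o(1)$. If the $o(1)$ term tends to zero slowly enough, then $\delta_d(G)\ge p\binom{n-d}{k-d}$ with high probability. For $g$ equal to $p$ on $U$ and to $1$ elsewhere we get
\[
F(g)=p^{-ku}\big[(1-\eta u)^k-\eta(1-u)^d\big]+o(1).
\]
At $u=0$ the main term equals $p$, and its derivative in $u$ is $k\big(p\ln(1/p)-(1-\alpha)\eta\big)$. This is negative, because $p\ln(1/p)<\eta-\eta^2/2$. By Lemma \ref{dual}, $p$ is not good.

For the upper bound, let $\varepsilon<1$ and $\eta\le(2-\varepsilon)\alpha$. Given a density $g$, split $u=g-1$ as above with $\delta=\varepsilon/4$. We have $y-\ln(1+y)\ge(1-\delta)y^2/2$ for $|y|\le\delta$, and
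\begin{equation}\label{quarter}
y-\ln(1+y)\ge\tfrac14\min\{y^2,|y|\}\qquad\text{for all }y>-1 .
\end{equation}
Hence $K\ge(1-\delta)A/2+\delta B/8$.

Let $\cA$ be the complement of $\cE^+$, and let $X=\sum_{i\le d}u(x_i)$. By symmetry and \eqref{degree},
\begin{align*}
\E\Big[\one_\cA\Big(1+\sum_{i\le k}u(x_i)\Big)\Big]&=\E\big[\one_\cA(1+X/\alpha)\big]\le\eta\,\E(1+X/\alpha)_+\\
&=\eta+\eta\,\E(-1-X/\alpha)_+\le\eta+\frac{\eta A}{4\alpha}+\eta B .
\end{align*}
In the last step we used $(y'+y''-1)_+\le(y')^2/4+|y''|$. Now $\eta A/(4\alpha)\le(1-\varepsilon/2)A/2\le(1-\varepsilon/4)K$. If $K\le K_0$, and $K_0$ and $\eta$ are small enough in terms of $\varepsilon$, then $\eta B$ and the error in Lemma \ref{linear} add up to at most $\varepsilon K/8$. So $\PP_g(\cA)\le\eta+(1-\varepsilon/8)K$, and
\[
F^+(g)\ge(1+K)\big(p-(1-\varepsilon/8)K\big)\ge p+K(\varepsilon/8-\eta-K)\ge p+\varepsilon K/16 .
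\]
Choose $\alpha_0$ so small that in addition $\eta\le\varepsilon K_0/32$. Then $p>m_d(k)$, and Lemmas \ref{local} and \ref{dual} show that $p$ is good.
\end{pf}

\section{Poisson sums and small deviations}\label{poisson}

Let $\mathcal P$ be a Poisson process of rate one on $(0,\infty)$, and let $N(t)=|\mathcal P\cap(0,t]|$. Let $f$ be a nonincreasing step function that is positive on $(0,\ell]$ and zero beyond $\ell$, where $\ell\ge0$. Then $S=\sum_{t\in\mathcal P}f(t)$ is a compound Poisson variable with $\E S=\int f$. Let $Q$ be its quantile function, and put
\[
\Psi_p(S)=\int_\eta^1e^{-Q(y)}\,dy,\qquad
I_\alpha(f)=\frac{\E S+b(\alpha)\ell}{1-\alpha},\qquad b(\alpha)=-\alpha-\ln(1-\alpha).
\]
Thus $\Psi_p(S)$ is the least value of $\E[e^{-S}\one_\cA]$ over events of probability $p$. The aim of this section is the following inequality.

\begin{thm}\label{ineq}
If $0<\alpha\le\alpha^*$ and $p\ge\theta(\alpha)$, then $e^{I_\alpha(f)}\,\Psi_p(S)\ge p$ for every $f$.
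\end{thm}

To see the relation with small deviations, multiply $f$ by a large constant. In the limit one gets $\PP\big(S\le\E S/(1-\alpha)\big)\ge1-\theta(\alpha)$. For $\alpha=\alpha^*$ the right side is $1/2$, whereas Markov's inequality gives only $\alpha^*$.

The ratio $\Psi_p(S)/p$ is the average of a nonincreasing function over $(1-p,1)$, so it is nondecreasing in $p$. We may therefore assume that $p=\theta(\alpha)$. For the rest of the section let
\[
c=1-\alpha,\qquad h=\ln(1/\eta),\qquad\lambda=h/c,\qquad\zeta=1-z=e^{-\lambda z},\qquad\mu=\lambda\zeta,
\]
with $z$ as in \eqref{Z}. We have $Z(\lambda)=p=1-e^{-\lambda c}$. Since $Z(\lambda)>z=1-e^{-\lambda z}$, this gives $z<c$. Also $\mu=\mu(\zeta)=\zeta\ln(1/\zeta)/(1-\zeta)$ is an increasing function of $\zeta$ and is less than $1$.

For a random variable $X$, let $\lowE X$ be the infimum of $\E[X\mid\cA]$ over events of probability $\eta$, where we allow extra randomness. In other words, $\lowE X$ is the average of the quantile function of $X$ over $(0,\eta)$. This functional is monotone, positively homogeneous and superadditive. For $s\ge0$ let
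\[
D(s)=s-\lowE N(h+s).
\]
We first reduce the theorem to an inequality for this one function.

\begin{lemma}\label{certificate}
Suppose that there are $\rho\in[0,\alpha]$ and $L\ge0$ such that
\begin{equation}\label{cond}
\zeta e^{\rho L}D(s)\le\alpha s+c\rho\min\{s,L\}\qquad\text{for all }s\ge0 .
\end{equation}
Then $e^{I_\alpha(f)}\Psi_p(S)\ge p$ for every $f$.
\end{lemma}

\begin{pf}
Write $b=b(\alpha)$. The case $\ell=0$ is trivial. Suppose next that $0<\ell\le h$. Then $\PP(S=0)\ge\eta$, so $\Psi_p(S)=\E e^{-S}-\eta$. With $a=\E S/\ell$, Jensen's inequality gives
\[
I_\alpha(f)+\ln\Psi_p(S)\ge\frac{\ell(a+b)}c+\ln\big(e^{-\ell(1-e^{-a})}-\eta\big).
\]
For fixed $a$ the right side is concave in $\ell\in[0,h]$. At $\ell=0$ it equals $\ln p$. At $\ell=h$ it equals $\ln\big(t^{-\lambda}e^{-\lambda}(e^{\lambda t}-1)\big)$ with $t=ce^{-a}$, which is at least $\ln Z(\lambda)=\ln p$. This settles the case $\ell\le h$.

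Now let $\ell>h$, and put $m_1=\int_0^hf$ and $m_2=\int_h^\infty f$. Let $\nu$ be the finite measure on $(0,\infty)$ with $f(t)=\int\one_{t\le h+s}\,d\nu(s)$ for almost all $t>h$. Then $m_2=\int s\,d\nu$. Since $f$ is nonincreasing, $S\ge\int N(h+s)\,d\nu(s)$, and superadditivity gives
\begin{equation}\label{bottom}
\lowE S\ge m_2-\int D\,d\nu .
\end{equation}

Let $L'=\min\{L,\ell-h\}$. Define a new law $\pi$ for $\mathcal P$ as follows. Change the rate to $z/c$ on $(0,h]$ and to $1-\rho$ on $(h,h+L']$, and then condition on $N(h)\ge1$. The last event has probability $1-e^{-\lambda z}=z$ under the new rates. On this event the density of $\pi$ is
\[
\omega=z^{-1}e^{h-\lambda z}(z/c)^{N(h)}\cdot e^{\rho L'}(1-\rho)^{N(h+L')-N(h)}\ \le\ \tau:=\frac{\zeta e^{\rho L}}{c\eta}.
\]
Under $\pi$ the mean of $N(h)$ is $\lambda$. Therefore
\begin{align*}
\E_\pi S&=\frac{m_1}c+m_2-\rho\int\min\{s,L\}\,d\nu(s),\\
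\E_\pi\ln\omega&=-\ln z+h-\lambda z+\lambda\ln(z/c)+L'\big(\rho+(1-\rho)\ln(1-\rho)\big)\le-\ln p+\frac{b\ell}c .
\end{align*}
Here the first four terms add up to $-\ln Z(\lambda)+bh/c$ by \eqref{Z}, and we used
\[
\rho+(1-\rho)\ln(1-\rho)=\sum_{j\ge2}\frac{\rho^j}{j(j-1)}\le b .
\]

Extend $\omega$ by setting $\omega=\tau$ on the event $N(h)=0$. This event has probability $\eta$, and the conditional mean of $S$ on it is $m_2$. The nonincreasing rearrangement $\omega^*$ of $\omega$ equals $\tau$ on $(0,\eta)$ and has integral $1$ over $(\eta,1)$. The rearrangement inequality $\int_0^1\omega^*Q\le\E[\omega S]$ and \eqref{bottom} give
\[
\int_\eta^1\omega^*Q\le\E_\pi S+\tau\eta\,(m_2-\lowE S)\le\E_\pi S+\tau\eta\int D\,d\nu .
\]
By Jensen's inequality, $\ln\Psi_p(S)\ge-\int_\eta^1\omega^*(Q+\ln\omega^*)$, and $\int_\eta^1\omega^*\ln\omega^*=\E_\pi\ln\omega$. When we add $I_\alpha(f)$, the terms with $m_1$ and $b\ell$ cancel, and we are left with
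\[
I_\alpha(f)+\ln\Psi_p(S)\ge\ln p+\frac1c\int\Big(\alpha s+c\rho\min\{s,L\}-\zeta e^{\rho L}D(s)\Big)\,d\nu(s).
\]
The integral is nonnegative by \eqref{cond}.
\end{pf}

To verify \eqref{cond} we need a lower bound for $\alpha/\zeta$ and an upper bound for $D$.

\begin{lemma}\label{ratio}
We have $\alpha\ge0.46\,\zeta$. If $\mu\le1/2$, then also $\alpha\ge(1/2-\mu/6)\zeta$.
\end{lemma}

\begin{pf}
Put $R=1-\alpha/\zeta$, so that $\eta=\zeta e^{-R\mu}$. Take logarithms in $Z(\lambda)=1-\eta$, use \eqref{Z}, and expand $\ln(1-\zeta)$ and $\ln(1-\eta)$ in power series. This gives
\begin{equation}\label{series}
\sum_{j\ge1}\zeta^{j-1}T_j(R,\mu)=0,\qquad\text{where}\quad T_j(r,y)=\frac{1-e^{-rjy}}{jy}-\frac1{j+1}.
\end{equation}
For $r,y>0$, each $T_j$ is increasing in $r$ and decreasing in $y$.

Let $\mu\le1/2$ and $r=1/2+\mu/6$. Then $T_1(r,\mu)>0$, since $-\ln(1-\mu/2)<\mu/2+\mu^2/6$. For $j\ge2$, the bound $1-e^{-x}\ge x/(1+x)$ gives $T_j(r,\mu)\ge\frac1{2+j/2}-\frac1{j+1}\ge0$. So $R<r$, which is the second assertion. It implies the first one for $\zeta\le0.09$, because $\mu(0.09)<0.24$.

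For $z=0.2$, formula \eqref{Z} gives $Z<0.494$. As $p\ge1/2$, we have $\zeta<0.8$ and $\mu<0.9$. Moreover $T_j(0.54,0.9)>0$ for $j\ge2$. Indeed, this says that $1-e^{-0.486j}>0.9j/(j+1)$, which is checked directly for $j=2,3,4$, while for $j\ge5$ the left side exceeds $0.9$. Hence for $0<x<1$ and $0<y\le0.9$ the function
\[
H(x,y)=\sum_{j\ge1}x^{j-1}T_j(0.54,y)=\frac1{xy}\ln\frac{1-xe^{-0.54y}}{1-x}+\frac{x+\ln(1-x)}{x^2}
\]
is increasing in $x$ and decreasing in $y$. Divide $[0.09,0.8]$ into the sixteen intervals $[x,x']$ listed below. In each case $\mu(x')\le y$, and the third row is a lower bound for $10^3H(x,y)$.
\[
\begin{array}{c|cccccccc}
[x,x']&.09,.17&.17,.23&.23,.28&.28,.32&.32,.36&.36,.40&.40,.44&.44,.48\\
y&.363&.439&.496&.537&.575&.611&.646&.678\\
10^3H&1&1&1&2&1&1&1&1\\ \hline
[x,x']&.48,.52&.52,.56&.56,.60&.60,.64&.64,.68&.68,.72&.72,.76&.76,.80\\
y&.709&.738&.767&.794&.820&.845&.870&.893\\
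10^3H&1&2&3&4&6&8&10&14
\end{array}
\]
Thus $H(\zeta,\mu)>0$, and \eqref{series} gives $R<0.54$.
\end{pf}

\begin{lemma}\label{Dbounds}
For all $s\ge0$ the following hold.

{\rm(a)} $D(s)\le(s+h)/e$.

{\rm(b)} $D(s)\le(1-\kappa)s$, where $\kappa=\min\big\{0.43,\ \frac{2}{3\ln(3+1.5h)}\big\}$.

{\rm(c)} If $h\le1.6$, then $D(s)\le0.46s$.
\end{lemma}

\begin{pf}
Write $N=N(h+s)$. For every $t>0$, Jensen's inequality gives $e^{-t\lowE N}\le\eta^{-1}\E e^{-tN}$, that is,
\begin{equation}\label{chernoff}
\lowE N\ge\frac{s(1-e^{-t})-he^{-t}}t .
\end{equation}
For every integer $j\ge1$ we also have
\begin{equation}\label{integer}
\lowE N\ge j-\eta^{-1}\E(j-N)_+=j-e^{-s}\sum_{i<j}(j-i)\frac{(h+s)^i}{i!}.
\end{equation}
Part (a) is \eqref{chernoff} with $t=1$. For (b), use \eqref{integer} with $j=1$ if $s\le2$, and \eqref{chernoff} with $t=\ln(3+1.5h)$ if $s\ge2$.

Part (c) follows from (a) when $s\ge7$. For $s\le7$ we show that $\lowE N\ge0.54s$. The right side of \eqref{integer} is nonincreasing in $h$, so we may replace $h$ by $1.6$ in it. It is concave in $s$, since the second derivative of $\E(j-N(t))_+$ in $t$ is $\PP(N(t)=j-1)$. It is therefore enough to check the endpoints of the following intervals.
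\[
\begin{array}{c|cccc}
j&1&2&3&4\\ \hline
\text{endpoints}&0,\ 1.38&1.38,\ 3&3,\ 5&5,\ 7\\
\text{lower bound from \eqref{integer}}&0,\ 0.748&0.747,\ 1.67&1.86,\ 2.74&3.22,\ 3.80\\
0.54s&0,\ 0.7452&0.7452,\ 1.62&1.62,\ 2.70&2.70,\ 3.78
\end{array}
\]
\end{pf}

\begin{pf}[Proof of Theorem \ref{ineq}]
If $h\le1.6$, then \eqref{cond} holds with $\rho=L=0$, by Lemma \ref{ratio} and Lemma \ref{Dbounds}(c).

Suppose that $h>1.6$, so that $p>0.798$ and $\lambda>1.6$. For $z=0.735$, formula \eqref{Z} gives $Z<0.795$. Hence $\zeta<0.265$ and $\mu<0.48$. Let
\[
r=\max\{0.46,\ 1/2-\mu/6\},\qquad\rho=r\zeta,\qquad L=\lambda,\qquad\gamma=re^{-r\mu}.
\]
By Lemma \ref{ratio} we have $\rho\le\alpha$. Also $\zeta e^{\rho L}=\rho/\gamma$. The right side of \eqref{cond}, with $c=1-\alpha$, does not increase when $\alpha$ is replaced by $\rho$. So it suffices to prove
\begin{equation}\label{cond2}
D(s)\le\gamma\big(s+(1-\rho)\min\{s,\lambda\}\big).
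\end{equation}
We have $\gamma\ge0.46e^{-0.46\cdot0.48}>0.3688>1/e$ and $(1-\rho)\lambda\ge h$. Thus for $s\ge\lambda$, \eqref{cond2} follows from Lemma \ref{Dbounds}(a).

For $s\le\lambda$ it is enough, by Lemma \ref{Dbounds}(b), to check that $1-\gamma(2-\rho)\le\kappa$. Since $\rho\le0.1325$, the left side is less than $0.312$. It is also at most $\mu$, because $\zeta\le\mu/1.6$ and so
\[
\gamma(2-\rho)\ge(1-\mu/3)(1-\mu/2)(1-\zeta/4)\ge1-\mu .
\]
Recall that $h\le\lambda$. If $\lambda\le3.5$, then $\kappa>0.315$. If $\lambda\ge3.5$, then $\mu=\lambda e^{\mu-\lambda}\le\lambda e^{1-\lambda}$, and
\[
\mu\ln(3+1.5h)\le\lambda e^{1-\lambda}\ln(3+1.5\lambda)<0.61 .
\]
So in both cases $\kappa\ge\min\{0.312,\mu\}$, as required.
\end{pf}

\section{The counting threshold for large uniformity}\label{large}

We now return to hypergraphs. The main observation is that, for large $k$, the degree condition keeps the probability of an edge essentially at least $p$ under every density that is at least $1-d/k+\varepsilon$ everywhere. So only the vertices of smaller weight matter. These are rare, and their contribution is a Poisson sum.

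\begin{prop}\label{reduction}
Let $0<\alpha\le\alpha^*$ and $\varepsilon>0$. If $k$ is sufficiently large, $d\ge(\alpha+\varepsilon)k$ and $p\ge\theta(\alpha)$, then every $k$-graph with $\delta_d(G)\ge p\binom{n-d}{k-d}$ has $\capa(G)\ge p-O(1/n)$.
\end{prop}

\begin{pf}
Put $\beta=\alpha+\varepsilon/3$, $\gamma=\alpha+2\varepsilon/3$ and $c=1-\beta$. Let $g$ be a density with $K\le K_0$, where $K_0=K_0(\alpha,\varepsilon)$ is chosen at the end. Implicit constants depend only on $\alpha,\varepsilon,K_0$. We write $o(K)$ for a quantity bounded by $K$ times a function of $k$ that tends to zero, uniformly in $n,d,p,G$ and $g$. We need errors of this form because equality can hold for $g=1$.

Let $U=\{v:g(v)<c\}$ and $u=|U|/n$. Since $K\ge ku(c-1-\ln c)$, we have $ku=O(K)$. Put $\kappa=k\,\E(c-g)_+=O(K)$. Define a density $\tilde g$ by $\tilde g=c$ on $U$ and $\tilde g=\sigma g$ outside $U$, where $\sigma$ is the normalizing constant. Then
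\[
\kappa/k\le1-\sigma=O(K/k),\qquad k\,\E|\tilde g-g|=2\kappa .
\]
For large $k$ we have $\tilde g\ge\sigma c\ge1-\gamma$.

\medskip\noindent
\emph{Step 1: $\PP_{\tilde g}(\cE^+)\ge p-o(K)$.} Write $\tilde g=(1-\gamma)+\gamma(1+\phi)$, where $\phi=(\tilde g-1)/\gamma\ge-1$ has mean zero. Let
\[
q(j)=\E\Big[\one_{\cE^+}\prod_{i\le j}(1+\phi(x_i))\Big].
\]
By symmetry $\PP_{\tilde g}(\cE^+)=\E q(J)$, where $J$ is binomial with parameters $k$ and $\gamma$. By \eqref{degree}, $q(j)\ge p$ for $j\le d$. Inequality \eqref{quarter} and the bound on $\E|\tilde g-g|$ give $k\,\E\min\{\phi^2,|\phi|\}=O(K)$. So Lemma \ref{linear} with $\delta=1/2$ shows that, for all $j\le k$,
\begin{equation}\label{affine}
q(j)=q(0)+j\,\E[\one_{\cE^+}\phi(x_1)]+O(K).
\end{equation}
Let $J_0$ be $J$ conditioned on $J\le d$. Since $\PP(J>d)=o(1)$, we have $0\le\E J-\E J_0=o(k)$, while $d-\E J_0\ge\varepsilon k/3$. By mixing the law of $J_0$ with mass $o(1)$ at $d$, we obtain a variable $J'\le d$ with $\E J'=\E J$ and at total variation distance $o(1)$ from $J$. The affine part of \eqref{affine} has the same mean under $J$ and $J'$. Hence $\E q(J)\ge\E q(J')-o(K)\ge p-o(K)$.

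\medskip\noindent
\emph{Step 2: passing to a Poisson sum.} For $v\in U$ let $a(v)=\ln(c/g(v))>0$. Let $Y$ be the number of $i$ with $x_i\in U$, and let $X=\sum_{x_i\in U}a(x_i)$. The likelihood ratio of $\PP_g$ with respect to $\PP_{\tilde g}$ is
\[
\sigma^{-(k-Y)}e^{-X}\ge e^{\kappa(1-Y/k)}e^{-X}\ge e^\kappa\big(e^{-X}-\kappa Y/k\big).
\]
As $\E_{\tilde g}Y=cku=O(K)$, this gives
\[
\PP_g(\cE^+)\ge e^\kappa\,\E_{\tilde g}[e^{-X}\one_{\cE^+}]-o(K).
\]

Let $f$ be the step function that takes the values $a(v)$, $v\in U$, in nonincreasing order, each on an interval of length $ck/n$. Its support has length $\ell=cku$. Let $S$ be the corresponding Poisson sum. Under $\PP_{\tilde g}$ the variable $Y$ is binomial, and its total variation distance from a Poisson variable of mean $\ell$ is at most $k(cu)^2=o(K)$. The same bound then holds for the distance between $X$ and $S$. For $\tau=e^{-Q(\eta)}\le1$ we have $\Psi_p(S)=p\tau-\E(\tau-e^{-S})_+$. So Step 1 gives
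\[
\E_{\tilde g}[e^{-X}\one_{\cE^+}]\ge\tau\,\PP_{\tilde g}(\cE^+)-\E_{\tilde g}(\tau-e^{-X})_+\ge\Psi_p(S)-o(K).
\]
Consequently $F^+(g)\ge e^{K+\kappa}\Psi_p(S)-o(K)$.

\medskip\noindent
\emph{Step 3: applying Theorem \ref{ineq}.} Write $K=K_1+K_2$, where $K_1=k\,\E[(g-1-\ln g)\one_U]$ and $K_2\ge0$. On $U$ we have $(g-1-\ln g)+(c-g)=a+b(\beta)$. Therefore $K_1+\kappa=I_\beta(f)$. Moreover
\[
K_1\le\frac{\E S+\ell\ln(1/c)}c,
\]
and $I_\beta(f)-I_\alpha(f)$ is at least a positive constant times $\E S+\ell$. Hence $K+\kappa\ge I_\alpha(f)+2\xi K$ for some $\xi>0$ that depends only on $\alpha$ and $\varepsilon$. By Theorem \ref{ineq}, for large $k$,
\[
F^+(g)\ge pe^{2\xi K}-o(K)\ge pe^{\xi K}.
\]
Taking $K_0=\xi^{-1}\ln4$, we have $F^+(g)\ge2$ when $K=K_0$. Lemma \ref{local} completes the proof.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
If $d\ge(\alpha^*+\varepsilon)k$ and $k$ is large, then $m_d(k)=1/2$ by \eqref{dirac}, because $e^{\alpha^*-1}>1/2$. Proposition \ref{reduction} with $\alpha=\alpha^*$, together with Lemma \ref{dual}, shows that every $p>1/2$ is good. This proves (ii), and also (i) for $\alpha>\alpha^*$.

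Now let $d/k\to\alpha\le\alpha^*$. For the lower bound, fix $p$ with $1/2<p<\theta(\alpha)$, if there is one. We show that $c_d(k)\ge p$ for large $k$. This is clear when $p\le m_d(k)$, so assume that $p>m_d(k)$. By the definition of $\theta$, there are $\lambda$ and $t>0$ such that
\[
1-e^{-\lambda(1-\alpha)}>p>t^{-\lambda}e^{-\lambda}(e^{\lambda t}-1).
\]
Let $G$ consist of all $k$-sets meeting a set $U$ of $\lceil\lambda n/k\rceil$ vertices, and let $g$ be $t$ on $U$ and $1$ elsewhere. As $n\to\infty$,
\[
\frac{\delta_d(G)}{\binom{n-d}{k-d}}\to1-\Big(1-\frac\lambda k\Big)^{k-d},\qquad
F(g)\to t^{-\lambda}\Big[\Big(1-\frac{\lambda(1-t)}k\Big)^k-\Big(1-\frac\lambda k\Big)^k\Big].
\]
For large $k$ the first limit is greater than $p$ and the second is less than $p$. By Lemma \ref{dual}, $p$ is not good.

For the upper bound, fix $p\in(\theta(\alpha),1)$, and let $\lambda=-\ln(1-p)/(1-\alpha)$. Then $\lambda>1$, and we claim that $Z(\lambda)>p$. If $z\ge1-\alpha$, then $Z(\lambda)>z=1-e^{-\lambda z}\ge p$. Otherwise let $f$ equal $\ln((1-\alpha)/z)$ on $(0,\ln(1/\eta)]$ and zero elsewhere. The computation at the start of the proof of Lemma \ref{certificate} gives $Z(\lambda)=e^{I_\alpha(f)}\Psi_p(S)$. Since $S$ is unbounded, $\Psi_p(S)/p$ is strictly larger than the same ratio at $\theta(\alpha)$. So the claim follows from Theorem \ref{ineq}.

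By continuity, $\theta(\alpha')\le p$ for some $\alpha'<\alpha$. Also $m_d(k)<p$ for large $k$, by \eqref{dirac} and $\lambda>1$. Proposition \ref{reduction} applied with $\alpha'$, and Lemma \ref{dual}, now give $c_d(k)\le p$ for large $k$.
\end{pf}

\section{Concluding remarks}

\begin{itemize}
\item Our results are asymptotic in $k$, and they do not give the exact value of $c_d(k)$ for an individual pair with $d<\alpha^*k$. For fixed $k$ the hypergraph of all $k$-sets meeting $U$ is not quite optimal, since the edges inside a small set $U$ can be deleted without changing the minimum $d$-degree. It would be interesting to find $c_1(3)$, and to list all pairs $(d,k)$ with $c_d(k)=m_d(k)$.

\item For $m_d(k)<p<c_d(k)$ one can still ask for the minimum number of perfect matchings. The argument of Section \ref{large} suggests that for large $k$ the answer is governed by the infimum of $e^{I_\alpha(f)}\Psi_p(S)$ over all $f$. We do not know for which $\alpha$ and $p$ this infimum is attained by a function with a single step.

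\item Counting results under a minimum $(k-1)$-degree condition are also known for Hamilton cycles \cite{FHM,JX}. It is natural to ask for the counting thresholds of Hamilton cycles under minimum $d$-degree conditions, and whether dual weights again reduce this question to sums of independent random variables.
\end{itemize}

\end{document}
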